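# The multi-element stochastic Galerkin method and its convergence for scalar conservation laws with shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the multi-element stochastic Galerkin method, without filters or limiters, converges to the entropy solution of a random scalar conservation law after shocks have formed. The Galerkin system carries a viscosity $\nu$, and the random variables are discretized by piecewise polynomials of degree $p$ on a mesh of size $h$. For data that are Lipschitz in the random variables, we prove convergence with rate $\sqrt\nu$, for every smooth flux with bounded second derivative and every degree, provided that a Péclet number proportional to $h/\nu$ stays below an explicit bound. No relation between $h$ and $\nu$ is needed for uniformly convex fluxes with $p=1$, or for Burgers' equation with $p\le3$. In general the bound cannot be removed: for every $p\ge1$ we exhibit a smooth flux and a Riemann problem with uniformly distributed interface for which the method converges strongly to a non-entropic shock. For generic continuous interfaces no coupling of the parameters prevents this.

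**Mathematics Subject Classification (MSC2020)**: 65M12, 65M15, 65M60, 35L65, 35R60

## 1 Introduction

A basic model for nonlinear waves with an uncertain initial state is the conservation law
$$
\partial_tu+\partial_xf(u)=0,\qquad u(0,x,\xi)=u_0(x,\xi),\qquad x\in\mathbb R, \tag{1.1}
$$
where $\xi$ is a random vector. Taking Kružkov's solution [10] for each $\xi$ defines the random entropy solution $u$ [16]. The stochastic Galerkin method [5][22] looks for an approximation in a finite-dimensional space $V$ of functions of $\xi$, and replaces the flux by its orthogonal projection $Pf$ onto $V$. Since shocks make $u$ discontinuous in $\xi$, one often lets $V$ consist of piecewise polynomials. This is the multi-element, or multiwavelet, method [14][21]; see [2][12][19][20] for its use in hyperbolic problems. The projected system is always solved with some numerical dissipation, which we model by a viscosity:
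$$
\partial_tu_V+\partial_xPf(u_V)=\nu\,\partial_x^2u_V,\qquad u_V(0)=Pu_0 . \tag{1.2}
$$
Our aim is to decide whether $u_V$ tends to $u$ as $V$ is refined and $\nu\to0$. The difficulty is that the projection destroys the maximum principle and the $L^1$-contraction of (1.1). The only evident entropy inequality that survives is the quadratic one, averaged over $\xi$.

The existing theory stops at the first shock or changes the method. Després, Poëtte and Lucor [4] proved spectral accuracy for smooth solutions of Burgers' equation. The a posteriori estimator of Meyer, Rohde and Giesselmann [15] stays bounded only while the solution is Lipschitz, and Jin and Ma [9] treat linear equations on a fixed spatial mesh. Després and Perthame [3] obtained convergence to the entropy solution for a kinetic method in which the projection is replaced by a positive Jackson kernel. For the unmodified system, Öffner, Glaubitz and Ranocha [17] studied numerically how the computed shocks depend on the dissipation, and pointed to the lack of a solution theory. To our knowledge, neither a convergence proof past shocks nor a wrong limit has been published for the multi-element method with $p\ge1$, except where it reduces to collocation.

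The current work supplies both. The deciding quantity is the Péclet number
$$
\mathrm{Pe}=\kappa Lh/\nu ,
$$
where $\kappa=\sup|f''|$ and $L$ is the Lipschitz constant of $\xi\mapsto u_0(\cdot,\xi)$ in $L^1$. With $d$ random variables, the method converges whenever $\mathrm{Pe}\le(p+1)^{-d}$ (Theorem 3.1). For every sufficiently large value of $\mathrm{Pe}$ there is a flux for which it converges to a wrong weak solution (Theorem 4.1). For convex fluxes and low degrees it converges without any restriction, even if $\nu$ is sent to zero first (Theorem 3.2). Finally, if the data are only continuous in $\xi$, no choice of parameters is safe, either for this method or for global Legendre chaos (Theorem 4.2).

All proofs work with primitives in $x$, as in the stability theory of viscous shocks [6]. Theorem 3.1 uses a smallness argument familiar from systems with quadratic growth in the gradient [7]. Theorem 3.2 rests on signed averages for which Jensen's inequality is reversed. The counterexample uses the Cole–Hopf transformation [8] and a nonconvex flux. Such fluxes are known to mislead some deterministic high-order schemes [11], but here the equation is solved exactly in $(t,x)$, and the error comes from the projection in $\xi$ alone.

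Section 2 sets up the method. Section 3 contains the convergence results, and Section 4 the counterexamples. We write $A\lesssim B$ for $A\le CB$ with $C$ independent of $h$ and $\nu$.

## 2 The random conservation law and its discretization

Let $\xi$ be uniformly distributed on $\Xi=[-1,1]^d$. Throughout, $0<\nu\le1$, and $f$ is smooth with $0<\kappa=\sup|f''|<\infty$. Except in Theorem 4.2, we assume that for some $M,L>0$ and all $\xi,\xi'$,
$$
\|u_0(\cdot,\xi)\|_{L^\infty}+\mathrm{TV}(u_0(\cdot,\xi))\le M,\qquad \|u_0(\cdot,\xi)-u_0(\cdot,\xi')\|_{L^1(\mathbb R)}\le L|\xi-\xi'|_\infty . \tag{2.1}
$$

We divide $\Xi$ into cubes $K=\xi_K+h[-1,1]^d$ and use the local variable $\zeta=(\xi-\xi_K)/h$. The space $V$ consists of the functions that lie, on each $K$, in the space $\mathbb P_p$ of polynomials of degree at most $p$. We write $u_h$ for the corresponding solution of (1.2). The system decouples from element to element.

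On a fixed $K$, let $\langle\cdot\rangle$ be the average and $|q|_K=\langle q^2\rangle^{1/2}$. Expansion in Legendre polynomials gives
$$
\|q\|_{L^\infty(K)}\le\Lambda|q|_K\quad\forall\,q\in\mathbb P_p,\qquad \Lambda=(p+1)^d. \tag{2.2}
$$

We compare $u_h$ on $K$ with the solution $v$ of the deterministic problem
$$
v_t+f(v)_x=\nu v_{xx},\qquad v(0)=u_0(\cdot,\xi_K).
$$
It satisfies $\|v(t)\|_{L^\infty}+\mathrm{TV}(v(t))\le M$. Kuznetsov's estimate [13] and the $L^1$-contraction yield
$$
\|v(t)-u(t,\cdot,\xi)\|_{L^1}\le CM\sqrt{\nu t}+Lh,\qquad \xi\in K. \tag{2.3}
$$
We set
$$
e=u_h-v,\qquad R=f(u_h)-f(v)-f'(v)e,\qquad\text{so that}\quad |R|\le\tfrac\kappa2e^2 .
$$

**Proposition 2.1.** *Suppose that (2.1) holds, or that $u_0$ and $f'$ are bounded. Then (1.2) has a unique solution that is bounded on bounded time intervals. It is smooth in $(t,x)$ for $t>0$.*

*Proof.* Let $\Gamma_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. Duhamel's formula and the contraction principle in $L^\infty$ give a unique local solution, smooth for $t>0$, which continues as long as it stays bounded. If $f'$ is bounded, Gronwall's lemma excludes blow-up.

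Under (2.1) we have $e(0)\in L^2$. With norms taken over $\mathbb R\times K$,
$$
\tfrac12\tfrac{d}{dt}\|e\|_2^2+\nu\|e_x\|_2^2=\iint e_x\big(f(v+e)-f(v)\big)=-\iint v_xR\le\tfrac\kappa2\|v_x\|_\infty\|e\|_2^2 .
$$
Since $\|v_x(t)\|_\infty\le C_\nu(1+t^{-1/2})$, the norm $\|e\|_2$ stays bounded on bounded time intervals. Now $\|f(u_h)-f(v)\|_2\le C(1+\|e\|_\infty)\|e\|_2$ and $\|\partial_x\Gamma_{\nu t}\|_{L^2}\le C_\nu t^{-3/4}$. Duhamel's formula and Gronwall's lemma therefore bound $\|e\|_\infty$. ∎

We shall also need a stability estimate that does not depend on $V$. Let $\|\cdot\|$ denote the norm of $L^2(\mathbb R\times\Xi)$. Suppose that $f'$ is bounded and that $\hat u$ is a bounded $V$-valued solution of $\hat u_t+\partial_x(Pf(\hat u)+g)=\nu\hat u_{xx}$. Testing the equation for $u_V-\hat u$ with this difference gives
$$
\sup_{t\le T}\|u_V-\hat u\|^2\le C\Big(\|u_V(0)-\hat u(0)\|^2+\int_0^T\|g\|^2dt\Big), \tag{2.4}
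$$
where $C$ depends only on $\nu$, $T$ and $\sup|f'|$.

## 3 Convergence

Fix $T>0$ and a bounded interval $I$, and let
$$
\mathrm{err}(h,\nu)=\mathbb E\int_0^T\!\!\int_I|u_h-u|\,dx\,dt .
$$
This section establishes the following two results.

**Theorem 3.1.** *Assume (2.1), and let $p\ge0$ and $d\ge1$. If $(p+1)^d\kappa Lh\le\nu$, then $\mathrm{err}(h,\nu)\lesssim\sqrt\nu$.*

**Theorem 3.2.** *Assume (2.1) with $d=1$, and one of the following:*

*(i) $p=1$ and $f''\ge\kappa_0>0$;*

*(ii) $p\le3$ and $f(u)=u^2/2$.*

*Then $\mathrm{err}(h,\nu)\lesssim\sqrt h+\sqrt\nu$ for all $h$ and $\nu$.*

In particular, in the cases of Theorem 3.2, every weak limit of $u_h$ as $\nu\to0$ at fixed $h$ is within $O(\sqrt h)$ of the entropy solution.

Both proofs use the primitive of $e$. On a fixed $K$, let $E_0(x)=\int_{-\infty}^xe(0,x')\,dx'$ and
$$
E(t)=\Gamma_{\nu t}*E_0-\int_0^t\Gamma_{\nu(t-t')}*\big(Pf(u_h)-f(v)\big)(t')\,dt' .
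$$
Then $E$ takes values in $\mathbb P_p$, is continuous in $t$ with values in $L^\infty$, and is smooth for $t>0$. Duhamel's formula for $e$ shows that $E_x=e$. Moreover,
$$
\mathcal LE=-PR,\qquad \mathcal L:=\partial_t+f'(v)\partial_x-\nu\partial_x^2,\qquad \sup_x|E_0(x)|_K\le Lh. \tag{3.1}
$$
The last bound follows from (2.1), because $P$ is an orthogonal projection. The next lemma turns bounds on primitives into strong estimates.

**Lemma 3.3.** *Let $\phi$ be bounded and continuous on $[0,T]\times\mathbb R$ and smooth for $t>0$. If $\mathcal L\phi+\gamma|e|_K^2\le0$ for some $\gamma>0$, then*
$$
\int_0^T\!\!\int_I|e|_K^2\lesssim\gamma^{-1}\sup|\phi| .
$$

*Proof.* Take $0\le\rho\in C_c^\infty(\mathbb R)$ with $\rho=1$ on $I$. Multiplying by $\rho$ and integrating by parts, we obtain
$$
\gamma\int_0^T\!\!\int\rho|e|_K^2\le\int\rho\,(\phi(0)-\phi(T))+\int_0^T\!\!\int\phi\,\big((\rho f'(v))_x+\nu\rho''\big).
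$$
The bounds on $\|v\|_{L^\infty}$ and $\mathrm{TV}(v)$ complete the proof. ∎

### 3.1 Small Péclet numbers

*Proof of Theorem 3.1.* Let $\phi=\frac12|E|_K^2$. Since $E\in\mathbb P_p$, we have $\langle E\,PR\rangle=\langle ER\rangle$. By (3.1) and (2.2),
$$
\mathcal L\phi=-\nu|e|_K^2-\langle ER\rangle\le-\Big(\nu-\frac{\kappa\Lambda}{2}|E|_K\Big)|e|_K^2 . \tag{3.2}
$$
The function $m(t)=\sup_x|E(t,x)|_K$ is continuous, and $m(0)\le Lh$. On any interval $[0,t]$ where $m\le2Lh$, the right-hand side of (3.2) is nonpositive, because $\Lambda\kappa Lh\le\nu$. The maximum principle for bounded subsolutions then improves the bound to $m\le Lh$ on that interval. By continuity, $m\le Lh$ for all times.

Inserting this into (3.2) gives $\mathcal L\phi+\frac\nu2|e|_K^2\le0$. Lemma 3.3 yields
$$
\int_0^T\!\!\int_I|e|_K^2\lesssim h^2/\nu\lesssim\nu .
$$
We apply the Cauchy–Schwarz inequality, add (2.3), and average over the elements. ∎

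### 3.2 Convex fluxes

Let $d=1$ and let $f$ be convex. We call $\lambda\in\mathbb P_p$ a *reversing weight* if $\langle\lambda\rangle=1$ and
$$
\langle\lambda f(q)\rangle\le f(\langle\lambda q\rangle)\qquad\forall\,q\in\mathbb P_p . \tag{3.3}
$$
This is Jensen's inequality in the opposite direction, and the weights constructed below change sign.

**Lemma 3.4.** *In the cases of Theorem 3.2, the constant $1$ is a convex combination of finitely many reversing weights that do not depend on $h$.*

*Proof.* The case $p=0$ is trivial.

For $p=1$, take $\lambda=1+3\tau\zeta$ and $q=a+c\zeta$, so that $\langle\lambda q\rangle=a+\tau c$. Taylor expansion at $a$ gives
$$
f(a+\tau c)-\langle\lambda f(q)\rangle\ge\Big(\frac{\kappa_0}{2}\tau^2-\frac\kappa6(1+3|\tau|)\Big)c^2 .
$$
Hence $1\pm3\tau\zeta$ are reversing weights for large $\tau$, and their mean is $1$.

Now let $f(u)=u^2/2$ and $p\in\{2,3\}$. Inequality (3.3) is unchanged when a constant is added to $q$. For $\lambda=1+\tau n$ with $\langle n\rangle=0$, it therefore reads
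$$
\langle q^2\rangle+\tau\langle nq^2\rangle\le\tau^2\langle nq\rangle^2\qquad\text{whenever }\langle q\rangle=0 . \tag{3.4}
$$
Call $n$ *admissible* if $\langle nq^2\rangle<0$ for all nonzero $q\in\mathbb P_p$ with $\langle q\rangle=\langle nq\rangle=0$. In that case compactness gives $C,c>0$ such that $C\langle nq\rangle^2-\langle nq^2\rangle\ge c\langle q^2\rangle$ whenever $\langle q\rangle=0$. Thus (3.4) holds for all large $\tau$.

It remains to write $0$ as a convex combination of admissible polynomials. Let $(n_1,n_2,n_3)$ and $(q_1,q_2,q_3)$ be the coefficients of $n$ and $q$ in the Legendre polynomials $\ell_1,\ell_2,\ell_3$, normalized by $\ell_j(1)=1$. Admissibility is preserved by $\zeta\mapsto-\zeta$, and the even part of $n$ is $n_2\ell_2$. So it suffices to find one admissible $n$ with $n_2>0$ and one with $n_2<0$.

The nonzero triple products are
$$
\langle\ell_1^2\ell_2\rangle=\tfrac{14}{105},\quad\langle\ell_2^3\rangle=\tfrac{6}{105},\quad\langle\ell_1\ell_2\ell_3\rangle=\tfrac{9}{105},\quad\langle\ell_2\ell_3^2\rangle=\tfrac{4}{105}.
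$$
Consequently $105\langle nq\rangle=35n_1q_1+21n_2q_2+15n_3q_3$ and
$$
105\langle nq^2\rangle=n_2(14q_1^2+6q_2^2+4q_3^2+18q_1q_3)+2q_2\big(n_1(14q_1+9q_3)+n_3(9q_1+4q_3)\big).
$$
Parametrizing the constraint $\langle nq\rangle=0$ by real numbers $a,c$, we find:

| $p$ | $n$ | $q$ | $105\langle nq^2\rangle$ |
|---|---|---|---|
| 2 | $(1,1,0)$ | $(3a,-5a,0)$ | $-144a^2$ |
| 2 | $(0,-1,0)$ | $(a,0,0)$ | $-14a^2$ |
| 3 | $(1,1,1)$ | $(3a,-5a-5c,7c)$ | $-414a^2-922ac-564c^2$ |
| 3 | $(1,-2,-3)$ | $(6a,5a-15c,14c)$ | $-2088a^2+696ac-3008c^2$ |

All four forms are negative definite; for the third, note that $461^2<414\cdot564$. ∎

*Proof of Theorem 3.2.* For $\lambda\in\mathbb P_p$ with $\langle\lambda\rangle=1$, put $z_\lambda=\langle\lambda E\rangle$. Then $|z_\lambda(0)|\le|\lambda|_KLh$ and
$$
\partial_tz_\lambda+\langle\lambda f(u_h)\rangle-f(v)=\nu\,\partial_x^2z_\lambda,\qquad\langle\lambda u_h\rangle=v+\partial_xz_\lambda .
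$$
If $\lambda$ is a reversing weight, (3.3) gives
$$
\partial_tz_\lambda+f(v+\partial_xz_\lambda)-f(v)\ge\nu\,\partial_x^2z_\lambda .
$$
The flux difference equals $\partial_xz_\lambda$ times a bounded function, so the maximum principle yields $z_\lambda\ge-|\lambda|_KLh$. For $\lambda=1$, Jensen's inequality gives the opposite differential inequality, whence $z_1\le Lh$.

By Lemma 3.4, $z_1$ is a convex combination of functions $z_\lambda$ with reversing $\lambda$. We conclude that $|z_1|\lesssim h$, uniformly in $\nu$.

Finally, $\mathcal Lz_1=-\langle R\rangle\le-\frac{\kappa_0}{2}|e|_K^2$, with $\kappa_0=1$ in case (ii). Lemma 3.3 gives $\int_0^T\int_I|e|_K^2\lesssim h$, and (2.3) completes the proof. ∎

## 4 Convergence to a wrong solution

In this section $d=1$. Fix a smooth $f_0$ with $0\le f_0''\le1$ and $f_0'$ bounded, such that $f_0(u)=(u^2-1)/2$ on $[-1,1]$. Fix also $b\in C_c^\infty(-1,1)$ with $0\le b\le1$ and $b(0)=1$. For $0<\eta\le\frac12$ we consider
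$$
f(u)=f_0(u)+b(u/\eta),\qquad u_0(x,\xi)=H(x-s(\xi)),\qquad H(x)=-\operatorname{sign}x . \tag{4.1}
$$

Since $f(\pm1)=0$, the stationary shock $H(x-s(\xi))$ is a weak solution of (1.1). It is not the entropy solution. By Osher's formula [18], $u(t,x,\xi)$ maximizes $f(a)-a(x-s)/t$ over $a\in[-1,1]$. We have $f(0)=\frac12$, and $f(a)\le0$ for $\eta\le|a|\le1$. Hence $|u|<\eta$ for $|x-s|<t/2$, and
$$
\|u(t,\cdot,\xi)-H(\cdot-s(\xi))\|_{L^1}\ge t/2 . \tag{4.2}
$$

**Theorem 4.1.** *For every $p\ge1$ there are $\varepsilon_p\in(0,\frac12]$ and $C_p$ with the following property. Let $s(\xi)=\xi$ in (4.1). If*
$$
\eta^{1/(4p+1)}\le h/\nu\le\varepsilon_p,
$$
*then for all $t\ge0$ and $\xi\in\Xi$,*
$$
\|u_h(t,\cdot,\xi)-H(\cdot-\xi)\|_{L^1}\le C_p\nu,\qquad \|u_h(t,\cdot,\xi)-u(t,\cdot,\xi)\|_{L^1}\ge t/2-C_p\nu .
$$

These data satisfy (2.1) with $L=2$. The number $\kappa$ depends continuously on $\eta$ and tends to infinity as $\eta\to0$. Taking $h=\varepsilon_p\nu$, we thus obtain a counterexample for every sufficiently large value of $\mathrm{Pe}$. So the bound in Theorem 3.1 can be improved only by a factor depending on $p$ and $d$. Theorem 4.1 also shows that no fixed ratio $h/\nu$, however small, suffices for all fluxes.

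The second result concerns continuous interfaces. We call a property *generic* if it holds on a dense $G_\delta$ subset of $C([-1,1])$. Convergence is understood in $L^\infty(0,T;L^2(\mathbb R\times\Xi))$ for every $T$.

**Theorem 4.2.** *(i) Let $p\ge1$ and $\eta\le\varepsilon_p^{4p+1}$, and let $(h_n,\nu_n)\to(0,0)$ be any sequence. For generic $s$, a subsequence of the multi-element solutions converges to $H(x-s(\xi))$.*

*(ii) Let $\eta\le\varepsilon_1^5$, and let $\mathcal N:(0,1]\to\mathbb N$ be any function. For generic $s$, there are $\nu_n\to0$ and $N_n\ge\mathcal N(\nu_n)$ such that the solutions of (1.2) with $V=\mathbb P_{N_n}$ on the single element $\Xi$ converge to $H(x-s(\xi))$.*

The mechanism is as follows. A polynomial that is not small lies within $\eta$ of zero only on a small set, so the projected flux hardly feels the bump. We show that the uncertainty in the shock position keeps the Galerkin polynomial away from zero for all times.

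### 4.1 The layer problem

Let $\mu$ be the uniform or the Chebyshev probability measure on $[-1,1]$. In this subsection, $\langle\cdot\rangle$ is the $\mu$-average in $\zeta$, $\Pi$ is the $L^2(\mu)$-projection onto $\mathbb P_p$, and $\|\cdot\|_\infty$ is the maximum over $\zeta$. The constants $c,c_0,C$ depend only on $p$, unless indicated otherwise. For $0<\varepsilon\le\frac12$ we consider
$$
U_t+\partial_y\Pi f(U)=U_{yy},\qquad U(0,y,\zeta)=\Pi H(y-\varepsilon\zeta). \tag{4.3}
$$

**Proposition 4.3.** *There is $\varepsilon_p\in(0,\frac12]$ such that, for both measures, $\varepsilon\le\varepsilon_p$ and $\eta\le\varepsilon^{4p+1}$ imply*
$$
\|U(t,y)-H(y)\|_\infty\le Ce^{-|y|/2}\qquad\forall\,t\ge0,\ y\in\mathbb R .
$$

We treat $U$ as a perturbation of the viscous Burgers shock. Define
$$
\psi(t,\cdot)=e^{-t/4}\,\Gamma_t*e^{|\cdot|/2},\qquad w=-2\psi_y/\psi,\qquad w^\varepsilon(t,y,\zeta)=w(t,y-\varepsilon\zeta).
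$$
Then $\psi_t=\psi_{yy}-\psi/4$. The function $w$ is odd in $y$ and satisfies $|w|\le1$, $w(0)=H$ and $w_t+f_0(w)_y=w_{yy}$. Since $\cosh(y/2)$ is a stationary solution of the equation for $\psi$, we have
$$
\cosh(y/2)\le\psi\le2\cosh(y/2). \tag{4.4}
$$
The dependence of $w^\varepsilon$ on $\zeta$ is measured by
$$
\theta(t)=\min\big\{1,\ \varepsilon/\sqrt{\min\{t,1\}}\,\big\}\in[\varepsilon,1].
$$

**Lemma 4.4.** *There is $c_0\in(0,1]$ such that, for all $t>0$ and $y\in\mathbb R$,*
$$
|w-H|\le2e^{-|y|},\qquad \|w^\varepsilon-w\|_\infty\le C\theta(t)e^{-|y|/2},\qquad \|\Pi w^\varepsilon\|_\infty\ge c_0\theta(t).
$$

*Proof.* From $(e^{|y|/2})''=\frac14e^{|y|/2}+\delta_0$ we get $\psi_{yy}=\psi/4+e^{-t/4}\Gamma_t$, and therefore
$$
-w_y=\tfrac12(1-w^2)+2e^{-t/4}\Gamma_t/\psi . \tag{4.5}
$$
Thus $w$ is decreasing, and comparison with $g'=\frac12(1-g^2)$ gives $|w|\ge\tanh(|y|/2)$. This proves the first bound, which implies the second for $t\le\varepsilon^2$. For $t\ge\varepsilon^2$, the second bound follows from $|w_y|\le C(1+t^{-1/2})e^{-|y|/2}$, a consequence of (4.4) and (4.5).

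For the third bound we may assume $y\le0$, by symmetry. Since $1+\zeta$ is nonnegative, belongs to $\mathbb P_p$ and has mean $1$,
$$
\|\Pi w^\varepsilon\|_\infty\ge\langle(1+\zeta)w^\varepsilon\rangle\ge\langle(1+\zeta)\,w(t,-\varepsilon\zeta)\rangle=\langle|\zeta|\,|w(t,\varepsilon\zeta)|\rangle\ge\tfrac14|w(t,\varepsilon/2)| .
$$
We know that $|w(t,\varepsilon/2)|\ge\tanh(\varepsilon/4)$, which suffices for $t\ge1$. For $t\le1$, (4.5) gives $|w(t,\varepsilon/2)|\ge c\int_0^{\varepsilon/2}\Gamma_t\,dy\ge c\,\theta(t)$. ∎

*Proof of Proposition 4.3.* The proof has three steps.

(1) *An integral equation.* Write $U=\Pi w^\varepsilon+Z$, and let
$$
r(a)=f_0(a)-f_0(w)-w(a-w),\qquad\text{so that}\quad 0\le r(a)\le\tfrac12(a-w)^2 .
$$
Since $w$ does not depend on $\zeta$ and $\Pi(U-w^\varepsilon)=Z$, problem (4.3) is equivalent to
$$
Z_t+\partial_y(wZ+F)=Z_{yy},\qquad Z(0)=0, \tag{4.6}
$$
with
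$$
F=F[Z]:=\Pi\big(r(U)-r(w^\varepsilon)+b(U/\eta)\big).
$$

Let $\|g\|_*=\sup_ye^{|y|/2}\|g(y)\|_\infty$. For any $F$ with $\|F(t)\|_*$ bounded, define
$$
X(t)=-\int_0^te^{-(t-t')/4}\,\Gamma_{t-t'}*(\psi F)(t')\,dt',\qquad \mathcal SF=\partial_y(X/\psi)=\frac{X_y+wX/2}{\psi}.
$$
Then $X_t-X_{yy}+X/4=-\psi F$, so $W=X/\psi$ solves $W_t+wW_y-W_{yy}=-F$. Hence $Z=\mathcal SF$ solves (4.6) for this $F$. By (4.4),
$$
\|\mathcal SF(t)\|_*\le C\int_0^tk(t-t')\|F(t')\|_*\,dt',\qquad k(t)=e^{-t/4}(1+t^{-1/2}). \tag{4.7}
$$
We look for a fixed point of $Z\mapsto\mathcal SF[Z]$ in the set $\mathcal K$ of measurable $\mathbb P_p$-valued functions with $\|Z(t)\|_*\le c_0\theta(t)/2$ for all $t>0$.

(2) *The size of $F$.* Let $Z\in\mathcal K$. Lemma 4.4 gives
$$
\|U-w\|_\infty\le C\theta e^{-|y|/2},\qquad\|U\|_\infty\ge c_0\theta/2\ge c_0\varepsilon/2 . \tag{4.8}
$$
In particular $|r(U)|+|r(w^\varepsilon)|\le C\theta^2e^{-|y|}$. Moreover $|U|\ge\frac12$ for $|y|\ge C$, so $b(U/\eta)$ vanishes there.

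For the remaining $y$, let $A=\{\zeta:|U|\le\eta\}$. The Remez inequality [1] states that $\|q\|_\infty\le(8/|A|)^p\sup_A|q|$ for $q\in\mathbb P_p$ and measurable $A\subset[-1,1]$. Both measures satisfy $\mu(A)\le C|A|^{1/2}$. By (4.8) and $\eta\le\varepsilon^{4p+1}$,
$$
\langle b(U/\eta)\rangle\le\mu(A)\le C(\eta/\varepsilon)^{1/(2p)}\le C\varepsilon^2\le C\theta^2 .
$$
Since $\|\Pi g\|_\infty\le C\langle|g|\rangle$, we have proved that $\|F[Z](t)\|_*\le C\theta(t)^2$.

(3) *The fixed point.* We claim that
$$
\int_0^tk(t-t')\,\theta(t')^2\,dt'\le C\varepsilon^{1/2}\theta(t). \tag{4.9}
$$
For $t\le\varepsilon^2$, the integral is at most $C\sqrt t\le C\varepsilon$, while $\theta(t)=1$. For $t\ge\varepsilon^2$, we use $\theta(t')^2\le\theta(t')^{3/2}\le\varepsilon^{3/2}(1+t'^{-3/4})$. This bounds the integral by $C\varepsilon^{3/2}(1+t^{-1/4})\le C\varepsilon^{1/2}\theta(t)$, which proves (4.9).

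By (4.7) and (4.9), the map $Z\mapsto\mathcal SF[Z]$ sends $\mathcal K$ into itself once $\varepsilon_p$ is small enough. Since $f'$ is bounded,
$$
\|F[Z_1]-F[Z_2]\|_*\le C_\eta\|Z_1-Z_2\|_* .
$$
The map is therefore a contraction for the norm $\sup_te^{-\gamma t}\|Z(t)\|_*$ when $\gamma$ is large. Its fixed point gives a bounded solution of (4.3), and bounded solutions are unique. The assertion follows from (4.8) and the first bound of Lemma 4.4. ∎

### 4.2 Proof of the non-convergence results

*Proof of Theorem 4.1.* Let $\varepsilon=h/\nu$, and let $\mu$ be uniform. On the element $K$ we have $x-\xi=\nu(y-\varepsilon\zeta)$ with $y=(x-\xi_K)/\nu$. By uniqueness,
$$
u_h(t,x,\xi)=U\big(t/\nu,\,(x-\xi_K)/\nu,\,\zeta\big).
$$
Proposition 4.3 gives $\|u_h-H(\cdot-\xi_K)\|_{L^1}\le C\nu$. The first estimate follows since $|\xi-\xi_K|\le h\le\nu$. The second then follows from (4.2). ∎

For part (ii) of Theorem 4.2, we embed the layer problem of degree one in Legendre chaos of high degree. Let $\Pi$ be the projection in $\zeta$ onto $\mathbb P_1$ for the Chebyshev measure. Let $T_m$ be the Chebyshev polynomials, let $N=\lfloor3m/2\rfloor$, and let $P_N$ be the $L^2(\Xi)$-projection onto $\mathbb P_N$. For a function $g(\xi,\zeta)$, put $g^m(\xi)=g(\xi,T_m(\xi))$.

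**Lemma 4.5.** *If $g\in C([-1,1]^2)$, then $P_Ng^m-(\Pi g)^m\to0$ in $L^2(\Xi)$ as $m\to\infty$.*

*Proof.* By the Weierstrass theorem we may take $g=a(\xi)T_j(\zeta)$ with a polynomial $a$. Then $g^m=aT_{jm}$. If $j\le1$, then $\Pi g=g$, and $g^m\in\mathbb P_N$ for large $m$.

If $j\ge2$, then $\Pi g=0$. Since $\|P_N(aT_{jm})\|_{L^2}\le\|a\|_{L^2}$, density allows us to replace $a$ by $a_1\sqrt{1-\xi^2}$ with a polynomial $a_1$. For $q\in\mathbb P_N$ and $2m>N+\deg a_1+2$, orthogonality gives
$$
\int_{-1}^1a_1\sqrt{1-\xi^2}\,T_{jm}\,q\,d\xi=\int_{-1}^1\big[(1-\xi^2)a_1q\big]T_{jm}\,\frac{d\xi}{\sqrt{1-\xi^2}}=0 .\qquad∎
$$

*Proof of Theorem 4.2.* Write $H^s=H(x-s(\xi))$, and note that $\|H^s-H^{s'}\|^2=4\,\mathbb E|s-s'|$. Let $\mathcal G_j$ be the set of $s\in C([-1,1])$ such that
$$
\sup_{t\le j}\|u_V(t)-H^s\|<1/j
$$
for some permitted choice of parameters. In (i) this means $(h_n,\nu_n)$ with $n\ge j$. In (ii) it means $\nu<1/j$ and $N\ge\mathcal N(\nu)$. Each $\mathcal G_j$ is open by (2.4). By Baire's theorem it suffices to prove that $\mathcal G_j$ is dense. Fix $s_0\in C([-1,1])$.

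(i) Let $\hat s=s_0(\xi_K)+\varepsilon_p\nu_n\zeta$ on each element $K$ of the $n$th mesh. Then $\hat s\to s_0$ uniformly as $n\to\infty$. On each element, the Galerkin solution for $\hat s$ is a rescaled solution of (4.3) with $\varepsilon=\varepsilon_p$. By Proposition 4.3, it stays within $C\sqrt{\nu_n}$ of $H^{\hat s}$.

Fix a large $n$ and put $s=s_0+\chi(\hat s-s_0)$, where $0\le\chi\le1$ is continuous and vanishes at the mesh points. Then $s$ is continuous and uniformly close to $s_0$. If $\chi=1$ outside a set of sufficiently small measure, (2.4) gives $s\in\mathcal G_j$.

(ii) Fix a small $\nu$. Let $U$ solve (4.3) with $p=1$, $\varepsilon=\varepsilon_1$ and the Chebyshev measure. Set
$$
s_m=s_0+\varepsilon\nu T_m,\qquad \mathcal U(t,x,\xi,\zeta)=U\big(t/\nu,(x-s_0(\xi))/\nu,\zeta\big),\qquad \hat u=P_N\mathcal U^m .
$$
Then $\hat u_t+\partial_x(P_Nf(\hat u)+g)=\nu\hat u_{xx}$, where
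$$
g=P_N\big(\Pi f(\mathcal U)-f(\mathcal U)\big)^m+P_N\big(f(\mathcal U^m)-f(P_N\mathcal U^m)\big).
$$
For each $(t,x)$ with $t>0$, both terms tend to zero in $L^2(\Xi)$ as $m\to\infty$. For the first this is Lemma 4.5. For the second, we apply Lemma 4.5 to $\mathcal U=\Pi\,\mathcal U$ and use the bound on $f'$. By Proposition 4.3, the norms of both terms are at most $C(\nu,s_0)e^{-|x|/(2\nu)}$. Dominated convergence gives $\int_0^j\|g\|^2dt\to0$.

Let $u_V$ be the Galerkin solution for $s_m$ with $V=\mathbb P_N$. Then
$$
u_V(0)-\hat u(0)=P_N(g_0-\Pi g_0)^m,\qquad g_0=H(x-s_0(\xi)-\varepsilon\nu\zeta).
$$
Replace $H$ by a continuous $H_\delta$ with $|H_\delta|\le1$ that equals $H$ outside $[-\delta,\delta]$. This changes the right-hand side by at most $C\|H-H_\delta\|_{L^2(\mathbb R)}$ in norm, uniformly in $m$. For $H_\delta$, Lemma 4.5 and dominated convergence apply. Hence $\|u_V(0)-\hat u(0)\|\to0$, and (2.4) gives $\sup_{t\le j}\|u_V-\hat u\|\to0$.

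Finally, by Proposition 4.3,
$$
\|\hat u-H^{s_m}\|\le\|\mathcal U^m-H^{s_0}\|+\|P_NH^{s_0}-H^{s_0}\|+\|H^{s_0}-H^{s_m}\|\le C\sqrt\nu+o(1)
$$
as $m\to\infty$, uniformly in $t$. Choosing first $\nu$ small and then $m$ large, we obtain $s_m\in\mathcal G_j$ with $\sup|s_m-s_0|\le\nu$. ∎

## 5 Concluding remarks

For data that are Lipschitz in the random variables, the convergence of the multi-element stochastic Galerkin method for general fluxes is governed by the Péclet number $\kappa Lh/\nu$. The method converges when this number is small, and may converge to a non-entropic shock when it is large. The failure would be hard to notice in a computation. The wrong shock is approached at the rate $O(\nu)$, and it satisfies both Lax's inequalities and the quadratic entropy inequality, since $f'(1)>0>f'(-1)$ and $\int_{-1}^1f<0$.

Several questions are not settled here. We do not know whether convex fluxes allow unconditional convergence in degrees beyond those of Theorem 3.2. For Burgers' equation, the proof of Lemma 3.4 gives a finite-dimensional sufficient condition in each degree, which we have verified only for $p\le3$. Our results also concern the viscous system (1.2) in one space dimension. Fully discrete schemes and several space dimensions require further work.
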